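\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{ateo}{Theorem}
\renewcommand{\theateo}{\Alph{ateo}}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{deft}{Definition}
\newtheorem{cor}{Corollary}[section]

\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\allowdisplaybreaks

\title{Matings of hyperbolic polynomials and degenerate Kleinian groups}
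\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Bullett--Harvey surgery mates a polynomial with a Kleinian representation of a Hecke group, provided that the representation lies in the interior of the discreteness locus. All but countably many boundary points of that interior are totally degenerate groups, which have no regular set to operate on. We prove that, for every hyperbolic polynomial with connected Julia set, in every degree, the mating map extends continuously to all of these points. In the limiting correspondence the attracting basins of the polynomial survive, and an annulus separating the two Julia sets collapses to a quasicircle. On it a branch acts as an irrational rotation, whose angle is the slope of the ending lamination. The proof rests on a priori bounds valid for all irrational rotation numbers, and uses no three-dimensional geometry.
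\end{abstract}

\section{Introduction}

Rational maps and Kleinian groups form the two columns of Sullivan's dictionary \cite{sullivan}, and a single holomorphic correspondence can contain one of each. The first such \textit{matings} were found by Bullett and Penrose \cite{bp}. Bullett and Harvey \cite{bh} then mated every quadratic polynomial with connected Julia set with every discrete faithful representation of $C_2\ast C_3$ with connected regular set. Ratis Laude \cite{rl} extended their surgery to polynomials of degree $d$ and representations of the Hecke group $H_{d+1}\cong C_2\ast C_{d+1}$, and proved continuity and analyticity results for the mating map. In this theory the representation ranges over the interior $\mathring{\mathcal D}_{d+1}$ of the discreteness locus.

The boundary of $\mathring{\mathcal D}_{d+1}$ consists of countably many cusps and of \textit{totally degenerate} groups, whose limit set is the whole sphere. Previous work on the boundary concerns cusps. Bullett and Ha\"issinsky \cite{bha} reached them by pinching, for a class of quadratic polynomials, and the Hecke groups themselves were mated with parabolic rational maps in \cite{bl,bllm}. Degenerate groups are harder, since there is no fundamental domain to perform surgery on and no known hyperbolic $3$-manifold attached to a correspondence. For a related family of matings, Luo, Mj and Mukherjee \cite{lmm} prove that the Bers slices through the principal hyperbolic component are bounded, and they ask for an ending lamination theorem for the limits. Degenerations of Bers type are also among the questions of \cite{blr}.

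In this article we determine what happens to the Bullett--Harvey matings of a hyperbolic polynomial at every degenerate group. The universal cover of $\mathring{\mathcal D}_{d+1}$ is the Teichm\"uller space of a sphere with four marked points, which is the upper half-plane $\HH$. We write $r_\tau$ for the representation given by $\tau\in\HH$. The degenerate groups correspond to the irrational points $\alpha\in\partial\HH$, with $\alpha$ the slope of the ending lamination (see \cite{bcm,ems}; we use this only to interpret the results). The mating of a polynomial $f$ with $r_\tau$ is a correspondence $F_\tau=J\circ\Cov_0^p$. Here $J$ is an involution, $p$ is a polynomial of degree $d+1$, and $\Cov_0^p$ sends a point to the other points of its fiber under $p$. As in \cite{rl}, $\mathcal C_d$ denotes the space of conformal conjugacy classes of such correspondences.

\begin{ateo}\label{main.limit}
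Let $f$ be a hyperbolic polynomial of degree $d\ge2$ with connected filled Julia set $K_f$. For every irrational $\alpha$, the matings $F_\tau$ converge in $\mathcal C_d$ to a correspondence $F_\alpha$ as $\tau\to\alpha$ in $\HH$. Hence the mating map extends continuously to $\HH\cup(\R\setminus\Q)$.
\end{ateo}

There is no arithmetic condition on $\alpha$, no restriction on how $\tau$ approaches it, and no combinatorial condition on $f$. The theorem contains a compactness statement, analogous to the double limit theorem, and a rigidity statement, analogous to the ending lamination theorem for punctured torus groups \cite{minsky}. Our second result describes the limit.

\begin{ateo}\label{main.structure}
The correspondence $F_\alpha=J\circ\Cov_0^p$ has the following properties.
\begin{enumerate}[(1)]
\item There is a quasicircle $Z$, with a parametrization $\gamma:\R/\Z\to Z$, such that $p(\gamma(x))=p(\gamma(-x))$ and $J(\gamma(x))=\gamma(\alpha-x)$. In particular a branch of $F_\alpha$ acts on $Z$ as the rotation by $\alpha$. The involution $J$ exchanges the two sides $D$ and $V$ of $Z$, and $p$ is injective on $D$.
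\item The branch $g=J\circ(p|_D)^{-1}\circ p$ is a proper map of degree $d$ from $V$, with $d-1$ arcs removed, onto $V$. There is a conformal embedding $\psi:\mathring K_f\to V$ conjugating $f$ to $g$. Its image is completely invariant and contains all the critical points of $g$.
\item The points whose orbit under $g$ meets $Z$ or $\psi(\mathring K_f)$ are dense in $V$.
\end{enumerate}
For a given $\alpha$, the rotations obtained in (1) from any two such polynomials are quasisymmetrically conjugate.
\end{ateo}

This is the sense in which $F_\alpha$ is a mating of $f$ with a degenerate group. By (3), nothing is left of the regular set. The extension also behaves well when the polynomial varies.

\begin{cor}\label{cor.families}
Let $(f_\lambda)_{\lambda\in\Lambda}$ be an analytic family of hyperbolic polynomials of degree $d$ with connected filled Julia sets, parametrized by a ball. The extended mating map is continuous on $\Lambda\times(\HH\cup(\R\setminus\Q))$, and it is analytic in $\lambda$.
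\end{cor}

\textbf{Remark}: We do not treat cusps or non-hyperbolic polynomials. Nor do we prove that $\psi$ extends continuously to the Julia set, which would be the analogue of a Cannon--Thurston map.

\medskip

The main difficulty is to control the geometry of a curve $Z$ that is almost invariant under $F_\tau$. We work in the near-degenerate regime introduced by Kahn \cite{kahn}, which was applied to rotation dynamics by Dudko and Lyubich \cite{dl} and by Lim \cite{lim}. Lim's Herman quasicircles of bounded type are the closest relatives of our limits. We also use the smallest interval argument of Herman and \'Swi\k{a}tek \cite{swiatek}, and a lemma of Yoccoz. Those arguments concern curves that contain a critical point of the dynamics. In our setting the part of the critical point is played by slits attached to $Z$, whose shape is not known in advance. The new step is to measure the Dirichlet energy gained when the slits are erased, and to show by planarity that the gains at different scales add up. For rigidity we combine the pullback argument with a dimension count in the spirit of Douady and Hubbard \cite{dh}; a similar count is used in \cite{lmm}.

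The paper is organized as follows. Section 2 describes the matings in flat coordinates and collects facts on widths and rotations. Section 3 proves the a priori bounds. Section 4 constructs the limits and proves the results stated above.

\section{Preliminaries}

Throughout, $f$ is as in Theorem \ref{main.limit}. The letter $C$ denotes constants independent of $\tau$, and subscripts indicate dependence on further parameters.

\subsection{The mating map}

We recall the outcome of the surgery in \cite[Section 3]{rl}. The sphere is the union of two copies of $K_f$, exchanged by $J$, and an annulus $\Omega$. The quotient of $\Omega$ by the relation generated by $J$ and $\Cov_0^p$ is a sphere $\Sigma$ with four marked points. They come from $P=\infty$, a simple critical point $R$ of $p$, and the fixed points $Q,S$ of $J$. The projection $\Omega\to\Sigma$ is a branched covering, ramified only over these points, with local degrees at most $d+1$. A $J$-invariant Jordan curve through $Q$ and $S$ separates the two copies of $K_f$. The map $p$ is injective on one side of this curve, and the only critical values outside the image of that side are $p(P)$ and $p(R)$.

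Write $\Sigma=\C/\langle z+1,\,z+\tau,\,-z\rangle$, with $P$ at $0$, $R$ at $1/2$ and $Q$ at $\tau/2$, so that the invariant curve projects, up to isotopy, to a horizontal segment. Changing $\tau$, lifting the new complex structure to $\Omega$ and integrating it gives the matings $F_\tau$. We normalize $P=\infty$, $R=0$ and $Q=1$, and take $p$ monic with $p(0)=0$. Such pairs $(p,J)$ form a complex manifold $\mathcal P$ of dimension $d$, and we prove convergence in $\mathcal P$.

Let $\tau=\theta+iy$. We usually omit $\tau$ from the notation. The segment $[0,1/2]\subset\Sigma$ determines an arc from $p(P)$ to $p(R)$. Its preimage under $p$ consists of a Jordan curve $Z$ through $P$ and $R$, and of $d-1$ further arcs issuing from $P$, which we call the \textit{slits}. One side $D$ of $Z$ is mapped by $p$ conformally onto the complement of the arc. The other side $V$ contains the slits. Put $V'=V\setminus\text{slits}$ and $V^+=J(D)$. Then $V\Subset V^+$, and
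\[ g=J\circ(p|_D)^{-1}\circ p:V'\to V^+ \]
is proper of degree $d$. It is a branch of $F_\tau$, and its restriction over $V$ is hybrid equivalent to $f$. Let $\psi$ be the conformal conjugacy on $\mathring K_f$.

The flat coordinate gives a conformal map $\gamma$ from the cylinder $\{0\le\operatorname{Im}z\le y\}/\Z$ onto $\overline{V^+}\setminus V$, with $\gamma(\R)=Z$, $\gamma(0)=P$ and
\begin{equation}\label{eq.sym}
p(\gamma(x))=p(\gamma(-x)),\qquad J(\gamma(z))=\gamma(\tau-z),\qquad g(\gamma(x))=\gamma(x+\tau).
\end{equation}
We parametrize $\partial V$ by $\gamma(x)$ and $\partial V^+$ by $\gamma(x+iy)$. In these parameters $g$ acts on $Z$ by $x\mapsto x+\theta$. The circle of prime ends of $V'$ consists of $d$ arcs from $P$ to $P$, each mapped once around $\partial V^+$. One of them is $Z$, and each of the others is folded in half onto a slit.

Since $f$ is hyperbolic, we can fix a finite union $K_0\subset\mathring K_f$ of disjoint closed smooth disks whose interior contains $f(K_0)$ and the critical points. Put $\K=\psi(K_0)$. By the Schwarz lemma, the components of $\K$ have hyperbolic diameter at most $C$ in $V$. We set
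\[ X=V\setminus\K,\qquad X'=V'\setminus\K,\qquad X^+=V^+\setminus\K. \]

\subsection{Widths and energies}

Identify the universal cover $\tilde X$ with a half-plane, so that a lift of $\gamma$ is an increasing homeomorphism $h:\R\to(0,\infty)$. Then $h(x+1)=e^{\LL}h(x)$, where $\LL$ is the length of the geodesic of $X$ parallel to $Z$. We call this lift the \textit{base line}, and identify it with $\R$. The \textit{length} of an interval $I$ refers to the parameter $x$, whereas $|I|$ is the Euclidean length of $h(I)$. We write $3I$ for the concentric interval three times as long.

Let $L=da\,db/(a-b)^2$ be the Liouville measure on pairs of boundary points of $\tilde X$, and write $L(u,v)=\iint u(a)v(b)\,dL$. Sets are identified with their indicator functions. If $(A,B)$ and $(A',B')$ are linked pairs of intervals, then
\begin{equation}\label{eq.planar}
\min\{L(A,B),L(A',B')\}\le\log2 .
\end{equation}
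For intervals $I\subset T$, the components $I_\pm$ of $T\setminus I$ are the \textit{gaps}. The \textit{width} is
\[ W(I,T)=L(I,\partial\tilde X\setminus T)=\log(1+|I|/|I_-|)+\log(1+|I|/|I_+|). \]

For a function $\Phi$ on $\tilde X$, let $E(\Phi)$ be $\pi$ times its Dirichlet integral. A compactly supported function $u$ on the base line is extended by zero to the rest of the boundary, and $E(u)$ is the energy of its harmonic extension. We have the classical formulas
\begin{equation}\label{eq.energy}
E(u)=\frac12\iint(u(a)-u(b))^2\,dL=\iint\log\frac1{|h(x)-h(x')|}\,du(x)\,du(x').
\end{equation}
For the associated bilinear form, $E(u,v)=-L(u,v)$ if the supports are disjoint, and $E(u,v)=L(u,1-v)$ if $v=1$ on the support of $u$. If $u\ge1$ on $I$ and $u=0$ off $T$, then $E(u)\ge W(I,T)$. The extremal such function is unimodal and has energy at most $W(I,T)+C$; this is the usual comparison between the modulus of a quadrilateral and its cross-ratio.

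The same objects for $X'$ and $X^+$ carry a prime and a plus sign. For the disks $V$, $V'$ and $V^+$ we use subscripts. The measure $L$ is a constant multiple of the endpoint distribution of Brownian excursions \cite[Chapter 5]{lawler}, so it increases with the domain. More generally, let $\Psi$ be a holomorphic self-map of a half-plane that maps a boundary interval homeomorphically into the boundary. By the Schwarz lemma and Loewner's inequality, on that interval
\begin{equation}\label{eq.schwarz}
\Psi^*L\ge L,\qquad W(\Psi I,\Psi T)\le W(I,T),\qquad E(u\circ\Psi^{-1})\le E(u)\quad\text{for }u\ge0.
\end{equation}
The last inequality holds because, by \eqref{eq.energy}, the difference of its two sides is $(\Psi^*L-L)(u,u)$.

\subsection{Rotations}

Since $F_\tau$ is continuous in $\tau$, it suffices to consider irrational $\theta$. Let $q_k$ be the denominators of its convergents, and let $\|x\|$ be the distance from $x$ to $\Z$. We use the following standard facts about the rotation by $\theta$.
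\begin{itemize}
\item $\|j\theta\|\ge\|q_k\theta\|$ for $0<j<q_{k+1}$. Any $2q_{k+1}$ consecutive points of an orbit leave no gap longer than $\|q_k\theta\|$.
\item Let $T_k$ be the short arc between $0$ and $-q_k\theta$. The arcs $T_k+j\theta$, $0\le j<q_{k+1}$, have disjoint interiors, and the gaps between them have length $\|q_{k+1}\theta\|$.
\end{itemize}
Let $\delta$ be the length of the shortest nonzero vector of $\Z+\tau\Z$, and let $n$ be the first index with $\|q_n\theta\|\le\delta$. By the best approximation property, $q_ny\le\delta$. Put
\[ \ell_k=\|q_k\theta\|\quad(k<n),\qquad \ell_k=\delta\quad(k\ge n). \]
Then $\ell_{k+12}\le\ell_k/100$ whenever $k+12\le n$. Let $k_0$ be the first index with $\ell_{k_0}<1/100$. As $\tau$ tends to an irrational number, $n\to\infty$, while $k_0$ and each $q_k$ are eventually constant. All indices $k$ below are at least $k_0$.

We write $u^j(x)=u(x-j\theta)$. An interval $T$ is \textit{free for $s$ steps} if none of the intervals $T+j\theta$, $0\le j<s$, has an integer in its interior. A time $j$ at which this fails is a \textit{pass}. An interval of length $a\ell_k$, with $k<n$, has at most $Cat$ passes in $tq_{k+1}$ steps, for $a,t\ge1$.

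\section{A priori bounds}

Let $B_k(x)=[x-2\ell_k,x+2\ell_k]$ and $\lambda_k(x)=-\log|B_k(x)|$.

\begin{deft}
For $k<n$, let $M_k$ be the least number such that
\begin{enumerate}[(i)]
\item $|\lambda_i(x)-\lambda_i(x')|\le M_k$ whenever $i\in\{k,k+1\}$ and $|x-x'|\le\ell_i$;
\item $\lambda_{k+1}(x)-\lambda_k(x)\le M_k$ for $x=-j\theta$, $0\le j\le q_{k+1}$.
\end{enumerate}
Put $M_k=0$ for $k\ge n$, and
\[ \bar M_k=1+\sum_{i\ge0}2^{-i/12}M_{k+i},\qquad M=\max\{1,\LL,\max_kM_k\}. \]
\end{deft}

\begin{teo}\label{teo.bounds}
For every irrational $\alpha$, the quantity $M$ stays bounded as $\tau\to\alpha$.
\end{teo}

We will bound each $M_k$, and finally $\LL$, by a small multiple of $M$ plus a constant.

\subsection{One step of the dynamics}

At scales below $\delta$ the geometry is controlled by the flat metric of $\Omega$.

\begin{lema}\label{lema.flat}
The following hold in $X$, and also in $V$.
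\begin{enumerate}[(a)]
\item The function $(1-|x-x_0|/\rho)_+$ has energy at most $C$ for all $x_0$ and all $\rho\le\delta/4$. Hence $h$ is uniformly quasisymmetric at scales up to $\delta$.
\item If $I\subset T$, and $I$ and both gaps have length at least $\delta$, there is a unimodal $u$ with $1_I\le u\le1_T$, $\int u'^2\le4/\delta$ and $E(u)\le W(I,T)+C$.
\end{enumerate}
\end{lema}

\begin{proof}
The annulus $\overline V\setminus g^{-1}(V)$ is made of $d$ flat rectangles of height $y$, one along $Z$ and one along each slit. Project the first one vertically to $Z$ and send the others to $P$. Composing with the lifts of this map under the iterates of $g$, we obtain a $1$-Lipschitz deformation retraction of $\Omega\cap\overline V$ onto $Z$. So the function $(1-\dist(\cdot,x_0)/\rho)_+$, defined with the flat distance, has the boundary values required in (a). The cone points of $\Omega$ have bounded angles and are at least $\delta/2$ apart, so its energy is bounded. This gives $W(I,3I)\le C$ for intervals of length at most $\delta/6$, which is the quasisymmetry.

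For (b), divide the gaps into cells of length between $\delta/2$ and $\delta$, and replace the extremal function by its linear interpolation. Consider two cells $A,A'$ in the second formula of \eqref{eq.energy}. The kernel is at least $-\log\diam h(A\cup A')$ on $A\times A'$. By (a), its average exceeds this number by at most $C$, and the same is true pointwise if the cells lie in opposite gaps. Since $du$ has mass $\pm1$ on each gap, the energy increases by at most $C$.
\end{proof}

The cover $\tilde X'$ is $\tilde X$ with the lifted slits removed. The kernel
\[ G=L-L' \]
on $\R\setminus\Z$ is the mass of the excursions that meet a slit, so it is nonnegative. If $U$ and $U'$ are the harmonic extensions of $u$ to $\tilde X$ and $\tilde X'$, then
\[ G(u):=G(u,u)=E'(u)-E(u)=E(U'-U). \]
Thus $G$ is also positive semidefinite. We call $G(u)$ the \textit{gain} of $u$.

The critical values of $g$ lie in $\K$, and $g(\K)\subset\K$. So $g^{-1}$ lifts to a holomorphic map $\Psi:\tilde X^+\to\tilde X'$. It sends the base line onto the base line of $\tilde X$ with the sides of the slits inserted. Hence, by \eqref{eq.schwarz}, if $u\ge0$ is supported between two consecutive integers, then
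\begin{equation}\label{eq.step}
E(u)+G(u)=E'(u)\le E^+(u^1).
\end{equation}
Extending functions vertically across the cylinder gives, for every $u$,
\begin{equation}\label{eq.strip}
E^+(u)\le E(u)+\pi y\int u'^2 .
\end{equation}
Therefore, if $u\ge0$ and its support is free for $s$ steps,
\begin{equation}\label{eq.telescope}
E(u)+\sum_{0\le j<s}G(u^j)\le E(u^s)+\pi sy\int u'^2 .
\end{equation}
Apply these inequalities to the functions of Lemma \ref{lema.flat}(b), and recall that $q_ny\le\delta$. Under the hypotheses of that lemma we get
\begin{equation}\label{eq.transport}
W^+(I,T)\le W(I,T)+C,\qquad W(I,T)\le W(I+s\theta,T+s\theta)+Ca,
\end{equation}
the second provided that $T$ is free for $s\le aq_n$ steps, with $a\ge1$. The first also holds for $V^+$ and $V$.

At a pass we need functions that take the same values on both sides of each slit. Let $\phi,w\ge0$ be supported in $(-1/2,1/2)$, with $w$ even and $w(0)=\phi(0)$. Let $\Phi$ be the harmonic function on $\tilde X'$ equal to $\phi$ on the base line, to $w(s)$ at flat distance $s$ along the slits issuing from $0$, and to zero on the rest of the boundary. It is continuous on $\tilde X$. Under $\Psi$, its boundary values become a sum of $d$ functions. Each is an integer translate of some $v^1$, where $v$ agrees on each side of $0$ with $\phi$ or with $w$. So
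\begin{equation}\label{eq.glue}
E(\phi)\le E(\Phi)\le d^2\max_vE^+(v^1).
\end{equation}
If $u\ge0$ is supported away from the integers, the Cauchy--Schwarz inequality for $U-U'$ gives
\begin{equation}\label{eq.cs}
|E(u,\phi)-E'(u,\Phi)|\le\sqrt{G(u)E(\Phi)} .
\end{equation}

\subsection{Test functions}

We need test functions whose reflections also have controlled energy. Linear functions will not do when $\theta$ has large partial quotients, so we use Cantor staircases. Let $m_k$ be the distribution of
\[ \xi+\sum_{i\ge1,\ k+12i<n}\pm\ell_{k+12i}, \]
where the signs are independent and fair, and $\xi$ is independent of them and uniform in $[-\delta/10,\delta/10]$. This measure is even, has density at most $5/\delta$, and is supported in $[-\ell_k/5,\ell_k/5]$.

\begin{deft}
Let $k<n$ and $a\ge1$. A \textit{$(k,a)$-node} is a point of $j\theta+\Z$ with $|j|\le aq_{k+1}$. A compactly supported function $u$ is \textit{$(k,a)$-tame} if $|du|\le\sum_im_k(\cdot-x_i)$, for at most $a$ such nodes $x_i$ lying within $a\ell_k$ of each other.
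\end{deft}

Define $\chi_k$ by $d\chi_k=m_k(\cdot+7\ell_k)-m_k(\cdot-7\ell_k)$. It is even and unimodal, equals $1$ for $|x|\le6\ell_k$, and vanishes for $|x|\ge8\ell_k$. The translates $\chi_k^j$ with $|j|\le aq_{k+1}$ are $(k,Ca)$-tame.

\begin{lema}\label{lema.tame}
If $x_0$ is a $(k,a)$-node and $m=m_k(\cdot-x_0)$, then
\[ \iint\log\frac1{|h(x)-h(x')|}\,dm(x)\,dm(x')\le\lambda_k(x_0)+C_a\bar M_k . \]
Consequently every $(k,a)$-tame function satisfies $E(u)\le C_a\bar M_k$, and the same bound holds for $E^+(u)$.
\end{lema}

\begin{proof}
Let $x$ be $x_0$ plus a partial sum of the series above, and let $k\le i<n$. Dropping the terms of index larger than $i+1$ moves $x$ by at most $C\ell_{i+1}$, and leaves an $(i,Ca)$-node. That node is within $Ca\ell_{i+1}$ of one of the points in (ii), modulo $\Z$. Hence $\lambda_{i+1}(x)\le\lambda_i(x)+C_aM_i$.

Now take two independent samples of $m$. With probability $2^{-j}$ their signs first differ at the index $i=k+12j$. In that case they lie on opposite sides of their common partial sum $x$, at distance at least $\ell_i/2$ from it. The integrand is then at most $\lambda_{i+12}(x)+C$, where we use Lemma \ref{lema.flat}(a) if $i+12>n$. If the signs never differ, the same lemma bounds the average of the integrand by $\lambda_n(x)+C$. Summing over $j$ gives the first claim.

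For the second, let $T$ be the convex hull of the support of $\sum_im_k(\cdot-x_i)$. By (i), $\log|T|\le-\lambda_k(x_i)+C_aM_k$ for each $i$. As $du$ has total mass zero, we may use the kernel $\log(|T|/|h(x)-h(x')|)$ in \eqref{eq.energy}. It is nonnegative and positive definite on $T$, so the first claim bounds $E(u)$. For $E^+(u)$ use \eqref{eq.strip}.
\end{proof}

The next lemma says that little width is concentrated at the point $\theta$, the image of the base of the slits.

\begin{lema}\label{lema.cutoff}
For every $\e>0$ there is $N$ with the following property. For each $k$ there is an even function $0\le\eta\le1$, equal to $1$ for $|x|\le\ell_{k+N}/10$ and to $0$ for $|x|\ge\ell_k/2$, with $E^+(\eta^1)\le\e M+C_\e$.
\end{lema}

\begin{proof}
If $k+N\ge n$, a trapezoid at scale $\delta$ works, by Lemma \ref{lema.flat}(a). Otherwise we take for $\eta$ the average of many functions $\chi_i$, with widely separated indices $i$ between $k+12$ and $k+N$. Each $\chi_i^1$ has energy at most $CM$. By \eqref{eq.strip}, it is therefore enough to show that
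\begin{equation}\label{eq.atom}
E(\chi_{i'}^1,\chi_i^1)=L(\chi_{i'}^1,1-\chi_i^1)\le\e M+C_\e
\end{equation}
when $i'<n$ and $i'-i$ is large in terms of $\e$.

Put $u=\chi_{i'}$. The support of $u^j$ contains no integer for $1\le j<q_{i'-11}$. By \eqref{eq.telescope} and Lemma \ref{lema.tame}, the gains $G(u^j)$ over this range add up to at most $CM$. Fix a large integer $t$. For $m\ge i+12$ consider the \textit{window} of times $q_{m-11}\le j\le tq_{m+1}$. Windows whose indices differ by $C\log t$ are disjoint. So, given $\e'>0$, if $i'-i$ is large there is a window, ending before $q_{i'-11}$ and with $m+12\le i'$, in which the gains add up to at most $\e'M$.

Let $\phi=\chi_m$ and $\omega_j=L(u^j,1-\phi^j)$. The left side of \eqref{eq.atom} is at most $\omega_1$. Each $\omega_j$ is an average of widths $W(I,T)$, with $I$ and $T$ superlevel sets of $u^j$ and $\phi^j$. So by \eqref{eq.transport} it decreases by at most $C$ along any stretch of time in which the support of $\phi^j$ is free. This support has no passes before the window, and at most $Ct$ passes in it.

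Consider a pass, and translate so that the integer in question is $0$. Build $\Phi$ from $\phi^j$ and $w(s)=\max\{\phi^j(s),\phi^j(-s)\}$. The functions $v^1$ in \eqref{eq.glue} are $(m,Ct)$-tame, so $E(\Phi)\le C_tM$. Moreover $\Phi\circ\Psi\ge\phi^{j+1}$ on the base line of $\tilde X^+$. Hence, by \eqref{eq.schwarz} and \eqref{eq.transport},
\[ E'(u^j,\Phi)=L'(u^j,1-\Phi)\le L^+(u^{j+1},1-\phi^{j+1})\le\omega_{j+1}+C. \]
Now \eqref{eq.cs} gives $\omega_j\le\omega_{j+1}+C_t\sqrt{\e'}M+C$. Altogether,
\[ \omega_1\le\omega_j+C_t\sqrt{\e'}M+C_t\qquad\text{for every $j$ in the window.} \]

At least $t/2-2$ times in the window satisfy $\|j\theta\|\le\ell_m/2$. Modulo $\Z$, the corresponding $u^j$ have disjoint supports in $[-\ell_m,\ell_m]$, and $\phi^j=1$ on $[-5\ell_m,5\ell_m]$. The sum of these $\omega_j$ is at most the width of this pair of intervals, which is at most $CM$ by (i). So one of them is at most $CM/t$. Choosing first $t$ and then $\e'$ proves \eqref{eq.atom}.
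\end{proof}

\subsection{Reduction to the gain}

Put
\[ S(k,N)=\{x:\ \ell_{k+N}/10\le|x|\le20\ell_k\}, \]
and let $S^-$ and $S^+$ be its two components. The width that passes over $\theta$ at these scales is
\[ \Gamma(k,N)=L^+(\theta+S^-,\theta+S^+). \]

\begin{lema}\label{lema.level}
There is $C$ such that for every $\e>0$ there is $N$ with
\[ M_k\le C\bigl(\Gamma(k,N)+\ell_k\LL\bigr)+\e M+C_\e\qquad\text{for all }k<n. \]
\end{lema}

\begin{proof}
Take $\eta$ from Lemma \ref{lema.cutoff} at the index $k+1$, and choose $N$ so that $\eta=1$ for $|x|\le\ell_{k+N}/10$. Put $\omega=\Gamma(k,N)+E^+(\eta^1)+\ell_k\LL+1$. We must show that $M_k\le C\omega$.

We first estimate the effect of a pass. Let $I\subset T$, where $T$ contains $0$ and has length at most $20\ell_k$, and $I$ and both gaps have length at least $\ell_{k+1}$. Let $u$ be the extremal function of $(I+\theta,T+\theta)$ in $X^+$. Write $v=u(1-\eta^1)=v_-+v_+$, with $v_\pm$ supported on the two sides of $\theta$. Then
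\[ E^+(v_-)+E^+(v_+)=E^+(v)+2L^+(v_-,v_+)\le2E^+(u)+2E^+(\eta^1)+2\Gamma(k,N). \]
By \eqref{eq.step}, $E(v_\pm^{-1})\le E^+(v_\pm)$, where $v^{-1}$ denotes the translate by $-\theta$. By \eqref{eq.glue}, $E(\eta)\le d^2E^+(\eta^1)$. If the support of $\eta$ meets $I$, then it lies in $T$, and $v^{-1}+\eta$ is a test function for $(I,T)$. Otherwise $v^{-1}$ is one. In both cases
\[ W(I,T)\le C\bigl(W(I+\theta,T+\theta)+\omega\bigr). \]
Now let $i\in\{k,k+1\}$ with $i<n$. An interval $T$ of length at most $20\ell_i$ has boundedly many passes in $50q_{i+1}$ steps. Combining the last inequality with \eqref{eq.transport}, we get for all such $T$, with $I$ and the gaps as above,
\begin{equation}\label{eq.neutral}
W(I,T)\le C\bigl(W(I+s\theta,T+s\theta)+\omega\bigr),\qquad0\le s\le50q_{i+1}.
\end{equation}

We now prove (i). For $i=n$ it follows from Lemma \ref{lema.flat}(a), so let $i<n$. The function $\log|[x,x+\ell_i]|-\LL x$ is periodic. Let $x^*$ be a point where it is minimal, and put $I^*=[x^*,x^*+\ell_i]$. Then $W(I^*,3I^*)\le\ell_i\LL+2\log2$. By \eqref{eq.neutral}, $W(I,3I)\le C\omega$ for all $I=I^*-j\theta$ with $0\le j\le50q_{i+1}$. Given $x$, choose $j$ between $20q_{i+1}$ and $22q_{i+1}$ with $x\in I^*-j\theta$ modulo $\Z$. The intervals $I^*-(j+mq_i)\theta$, $|m|\le10$, are consecutive modulo $\Z$, and the images of neighbors under $h$ have ratio at most $e^{C\omega}$. If $|x-x'|\le\ell_i$, they cover $B_i(x)$ and $B_i(x')$, and each of these two intervals contains one of them. This proves (i).

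For (ii), take $I=[\ell_{k+1},2\ell_k]$ and $T=[0,10\ell_k]$. By \eqref{eq.schwarz},
\begin{align*}
W(I,T)&\le W^+(I+\theta,T+\theta)\\
&\le\Gamma(k,N)+E^+(\eta^1)+W^+\bigl(I+\theta,\ \theta+[-10\ell_k,10\ell_k]\bigr).
\end{align*}
Here the middle term accounts for the pairs with one point in $\theta+[-\ell_{k+N}/10,0]$. The last term is at most $C\omega$, by \eqref{eq.transport} and (i). By \eqref{eq.neutral}, $W(I+x,T+x)\le C\omega$ for $x=-j\theta$, $0\le j\le q_{k+1}$. Thus $|I+x|\le e^{C\omega}|[x,x+\ell_{k+1}]|$. The same holds on the left of $x$, and (ii) follows.
\end{proof}

\begin{lema}\label{lema.gamma}
For $k<n$ we have $\Gamma(k,N)^2\le C_NM\,G(S(k,N))$.
\end{lema}

\begin{proof}
Let $k'=k+N+12$. Define an even function $w$ by
\[ dw=m_{k'}(\cdot-7\ell_{k'})-m_k(\cdot-21\ell_k)\qquad\text{on }(0,\infty). \]
If $k'\ge n$, replace the first term by the uniform probability measure on $[\delta/20,\delta/10]$. Then $w=1$ on $S(k,N)$, and $w=0$ near $0$. Since $\theta$ is a node for every index, $\lambda_{k'}(\theta)\le\lambda_k(\theta)+C_NM$. By \eqref{eq.energy} and Lemma \ref{lema.tame}, each half of $w^1$ has energy at most $C_NM$. Build $\Phi$ from $w$ and $\phi=0$. Then $E(\Phi)\le C_NM$, by \eqref{eq.strip} and \eqref{eq.glue}. The map $\Psi$ sends $\theta+S^-$ to $S^-$, and $\theta+S^+$ into a slit, at points where $\Phi=1$. So \eqref{eq.schwarz} and \eqref{eq.cs} give
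\[ \Gamma(k,N)\le L'(S^-,\Phi)\le\sqrt{G(S^-)E(\Phi)}. \qedhere \]
\end{proof}

\subsection{Bounding the gain}

We first deal with large partial quotients.

\begin{lema}\label{lema.gate}
For every $\e>0$ there is $H$ with the following property. For $k<n$, let $S_k$ be the possibly empty arc obtained from $T_k$ by removing the $H\ell_{k+1}$-neighborhoods of its ends. Then
\[ \sum_{0\le j<q_{k+1}}G(S_k+j\theta)\le\e M+C_\e . \]
\end{lema}

\begin{proof}
By symmetry assume $T_k=[0,\ell_k]$. Then $q_{k+1}$ steps translate by some $\sigma\in(0,\ell_{k+1}]$, modulo $\Z$. An interval $T\subset T_k$ with $T+m\sigma\subset T_k$ is free for $mq_{k+1}$ steps. Let $A_0,\dots,A_{b-1}$ be the consecutive cells of length $4\ell_{k+1}$ that fit in $T_k$, starting at $0$. Fix a large integer $t$. We take $H$ so large that $H\ge10t$ and that $S_k$ is empty unless $b\ge4t^2$. By (i) and (ii),
\begin{equation}\label{eq.ends}
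|A_m|\ge e^{-C(m+1)M}|T_k|,\qquad|A_{b-1}|\ge e^{-CM}|T_k| .
\end{equation}

Let $w_m=W(A_m,3A_m)$ and $w=\max_{1\le m\le t}w_m$. We claim that $w\le CM/t+C$. If $k+1=n$, this follows from Lemma \ref{lema.flat}(a). Otherwise $\sigma=\ell_{k+1}$, and \eqref{eq.transport} gives $w_m\ge w-C$ for $t\le m\le b-2$. So each of these cells has a neighbor whose image under $h$ is shorter by a factor at least $e^{w/2-C}$. We may assume that this factor exceeds $1$. Start at the middle cell and move repeatedly to such a neighbor. We never turn back, and we reach $A_{t-1}$ or $A_{b-1}$ after at least $b/4$ moves. By \eqref{eq.ends}, $b(w/2-C)/4\le CtM$, which proves the claim.

Since $|A_m|\le e^{w_m}|A_{m+1}|$, we get $|A_t|\ge e^{-CM-Ct}|T_k|$. Lemma \ref{lema.flat}(b) then gives a function $v$ with $E(v)\le CM+Ct$, equal to $1$ on $A_{t+1}\cup\dots\cup A_{b-2}$ and supported in $A_t\cup\dots\cup A_{b-1}$. The support of $v^{-tq_{k+1}}$ is free for $tq_{k+1}$ steps. By \eqref{eq.telescope}, the gains of the functions $v^{-j}$, $1\le j\le tq_{k+1}$, add up to at most $CM+Ct$. Each set $S_k+j\theta$ lies, modulo $\Z$, in the set where $v^{j-mq_{k+1}}=1$, for every $m=1,\dots,t$. As the kernel $G$ is nonnegative, the sum in the statement is at most $CM/t+C$.
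\end{proof}

The next lemma is the heart of the proof. It bounds the gain over any number of scales by the geometry at a single finer scale, with a factor that does not depend on the number of scales.

\begin{lema}\label{lema.flux}
There is $C$ such that for all $\e>0$, all $N$ and all $k<n$,
\[ G(S(k,N))\le C\bar M_{k+N+12}+\e M+C_{\e,N}. \]
\end{lema}

\begin{proof}
Let $S=S(k,N)$ and $k'=k+N+12$. Apply Lemma \ref{lema.gate} with $\e/(N+12)$. For $i<n$, an interval of length $\ell_i$ is covered by at most three of the arcs $S_i+j\theta$, together with at most $CH$ intervals of length $\ell_{i+1}$. By induction, $S$ is covered by at most $C_{\e,N}$ intervals of two kinds: arcs $S_i+j\theta$ with $k\le i<\min\{k',n\}$, and subintervals of $S$ of length at most $\ell_{k'}$. The gains of the intervals of the first kind add up to at most $\e M+C_{\e,N}$.

If $k'\ge n$, each interval of the second kind has gain at most $C$, by \eqref{eq.step}, \eqref{eq.strip} and Lemma \ref{lema.flat}(a). If $k'<n$, we cover these intervals instead by the \textit{cores} $j\theta+[-\ell_{k'},\ell_{k'}]$, $0\le j<2q_{k'+1}$. For a core that meets $S$, the support of $\chi_{k'}^j$ contains no integer. In this range of $j$ there are boundedly many passes. Applying \eqref{eq.telescope} between them, and then Lemma \ref{lema.tame}, we see that
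\begin{equation}\label{eq.trace}
\sum_jG(\chi_{k'}^j)\le C\bar M_{k'},
\end{equation}
where the passes are omitted from the sum.

Passing to a minimal subcover, we partition $S$ into at most $C_{\e,N}$ intervals $I_m$, contained in distinct members of the cover. Then
\[ \sum_mG(I_m)\le C\bar M_{k'}+\e M+C_{\e,N}. \]
Join $m$ and $m'$ by an edge if $L(I_m,I_{m'})>\log2$. By \eqref{eq.planar} no two edges are linked. So the graph is outerplanar, and it can be colored with three colors. If $m\ne m'$ have the same color, then $G(I_m,I_{m'})\le L(I_m,I_{m'})\le\log2$. Since $G$ is positive semidefinite,
\[ G(S)\le3\sum_{\text{colors}}G\Bigl(\bigcup_{m\text{ of that color}}I_m\Bigr)\le3\sum_mG(I_m)+C_{\e,N}. \qedhere \]
\end{proof}

\begin{prop}\label{prop.levels}
There is $C$ such that $M_k\le C\ell_k\LL+\e M+C_\e$ for all $\e>0$ and all $k$.
\end{prop}

\begin{proof}
By Lemmas \ref{lema.level} and \ref{lema.gamma}, it suffices to show that
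\begin{equation}\label{eq.smallgain}
G(S(k,N_0))\le C\e M+C_{\e,N_0}
\end{equation}
for all $\e$ and $N_0$, with $C$ independent of both.

Let $N$ be given by Lemma \ref{lema.level} for $\e$. Choose $N_1$ with $\sum_{i>N_1}2^{-i/12}\le\e$. Let $t$ be a large integer, depending only on $\e$, to be chosen. Take indices $k_1<\dots<k_t$ with differences $N+N_1+24$. We take $k_1-k\ge N_0+12$, depending only on $\e$ and $N_0$, and so large that $\ell_{k_1}\le\e$ whenever $k_1<n$. Put $k'=k_t+N+N_1$. If $k'\ge n$, then Lemma \ref{lema.flux} for $S(k,k'-k)$ gives \eqref{eq.smallgain} at once.

Otherwise the sets $S(k_m,N+N_1)$ are disjoint subsets of $S(k,k'-k)$. The gain of the latter set is at most $CM+C_{\e,N_0,t}$, by Lemma \ref{lema.flux}. As the kernel $G$ is nonnegative, for some $m$ we have
\[ G(S(k_m,N+N_1))\le CM/t+C_{\e,N_0,t}. \]
For $t$ large, Lemmas \ref{lema.gamma} and \ref{lema.level} now give $M_i\le C\e M+C_{\e,N_0}$ for $k_m\le i\le k_m+N_1$. Hence $\bar M_{k_m}\le C\e M+C_{\e,N_0}$. A second application of Lemma \ref{lema.flux}, to $S(k,k_m-k-12)$, proves \eqref{eq.smallgain}.
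\end{proof}

\subsection{Proof of Theorem \ref{teo.bounds}}

It remains to bound $\LL$. This is where the position of $\K$ and the irrationality of $\alpha$ enter.

\begin{proof}[Proof of Theorem \ref{teo.bounds}]
By Proposition \ref{prop.levels}, $M\le C(\LL+1)$. Suppose that $\LL\to\infty$ along a sequence $\tau\to\alpha$. For each fixed $k$ we then have
\begin{equation}\label{eq.deep}
\bar M_k\le C\ell_k\LL+o(\LL).
\end{equation}

Call an excursion of $V$ \textit{essential} if it meets $\K$, or is not homotopic in $X$ to a path in $Z$. The total mass of the essential excursions is $L([0,1],\partial\tilde X\setminus\text{base line})=\LL$. We will show that it is $o(\LL)$.

For an arc $I\subset Z$, let $\mathcal E(I)$ be the mass of the excursions from $I$ to $I$ that meet $\K$ or are not homotopic in $X$ to a path in $I$. Fix a point in each component of $\K$. Call $I$ \textit{exceptional} if it has harmonic measure larger than $1/2$ in $V$ from one of these points. If $I$ is not exceptional, then $\mathcal E(I)\le C$. To see this, identify $V$ with $\HH$ and $I$ with $(0,\infty)$. Each component of $\K$ has bounded hyperbolic diameter and meets $\{\operatorname{Re}z\le0\}$. So it lies in a set $\{\rho/C\le|z|\le C\rho,\ \arg z\ge1/C\}$. The excursions from $I$ that meet such a set have bounded mass. An excursion from $I$ to $I$ that avoids all these sets is homotopic into $I$.

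Fix a large $k$, and consider the arcs $I_j=j\theta+[-10\ell_k,10\ell_k]$, $0\le j<2q_{k+1}$. They have bounded overlap, so at most $C$ of them are exceptional. For each of those, $\mathcal E(I_j)\le W(I_j,3I_j)\le C\bar M_k$. Therefore
\begin{equation}\label{eq.diagonal}
\sum_j\mathcal E(I_j)\le C\bar M_k+C_k .
\end{equation}

Let $G_V=L_V-L_{V'}$ be the gain in the disk $V$. Like $G$, it is nonnegative and positive semidefinite, and $G_V(I)\le G(I)+\mathcal E(I)$ for arcs $I$ avoiding $0$. By \eqref{eq.trace} and \eqref{eq.diagonal}, the gains $G_V$ of the cores $j\theta+[-\ell_k,\ell_k]$ that meet $S=\{\|x\|\ge10\ell_k\}$ add up to at most $C\bar M_k+C_k$. The coloring argument of Lemma \ref{lema.flux}, applied in $V$, gives $G_V(S)\le C\bar M_k+C_k$.

Now let $A,B$ be disjoint closed arcs, and take $k$ large compared with their distance. Removing from them the complement of $S$ changes $L_V(A,B)$ by at most $C\bar M_k$. Discarding the excursions that meet the slits changes it by at most $G_V(S)$. The map $g$ sends the remaining excursions to excursions of $V^+$ from $A+\theta$ to $B+\theta$. With the first inequality of \eqref{eq.transport}, this gives
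\[ L_V(A,B)\le L_V(A+\theta,B+\theta)+C\bar M_k+C_k . \]
By \eqref{eq.deep}, and since $k$ is arbitrary, $L_V(A,B)\le L_V(A+j\theta,B+j\theta)+o(\LL)$ for every fixed $j\ge0$. Suppose that $A$ and $B$ are short compared with their distance. As $\alpha$ is irrational, there is $j$ such that $(A+j\theta,B+j\theta)$ is linked with $(A,B)$ for all $\theta$ near $\alpha$. Then \eqref{eq.planar} yields $L_V(A,B)=o(\LL)$.

Thus, for fixed $k$, the excursions whose endpoints are at least $\ell_k$ apart have mass $o(\LL)$. The other essential excursions are counted in \eqref{eq.diagonal}. So $\LL\le C\ell_k\LL+o(\LL)$, which is false for large $k$.
\end{proof}

\section{Regularity of the mating process at the boundary}

We now fix an irrational $\alpha$. We show that the matings have subsequential limits, that these satisfy Theorem \ref{main.structure}, and finally that there is only one.

\subsection{Limits of matings}

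\begin{prop}\label{prop.compact}
Every sequence $\tau\to\alpha$ has a subsequence along which $F_\tau$ converges in $\mathcal P$, $\gamma_\tau$ converges uniformly, and $\psi_\tau$ converges locally uniformly. The limit $(F,\gamma,\psi)$ satisfies (1) and (2) of Theorem \ref{main.structure}, with ``Jordan curve'' in place of ``quasicircle''.
\end{prop}

\begin{proof}
Normalize for the moment so that $\gamma(0),\gamma(1/3),\gamma(2/3)$ are three fixed points of the sphere. For an arc $A$ write $\hat A=\gamma(A\times[0,y])$.

Let $u=\chi_k^j$ with $|j|\le2q_{k+1}$. By Theorem \ref{teo.bounds}, Lemma \ref{lema.tame} and \eqref{eq.schwarz}, both $u$ and $u(\theta-\cdot)$ have bounded energy in $V$. Extend $u$ harmonically to $V$, vertically to the cylinder, and harmonically to $J(V)$. By \eqref{eq.sym}, the resulting function on the sphere has bounded energy. Taking maxima of such functions, we see that for disjoint closed arcs $A,B$ the curves joining $\hat A$ to $\hat B$ have bounded modulus. By Teichm\"uller's module theorem \cite{lv},
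\begin{equation}\label{eq.separation}
\dist(\hat A,\hat B)\ge c\min\{\diam\hat A,\diam\hat B\},
\end{equation}
with $c=c(A,B)>0$. For $A=B_k(x)$ and $B=\{x':\|x'-x\|\ge10\ell_k\}$ one function suffices, so $c$ is independent of $x$ and $k$.

Suppose that $\diam\hat A\ge\rho$ for $A=B_k(x)$. Then the points $\gamma(x+10\ell_i)$, $i=k_0,k_0+12,\dots$, with $i\le k$, are separated from each other by $c\rho$, for some uniform $c>0$. So $k\le C/\rho^2$. Hence the maps $\gamma_\tau$ are equicontinuous, the vertical segments of the cylinder shrink to points, and a subsequence converges to a loop $\gamma$. This loop is injective. Indeed, if $\gamma(x)=\gamma(x')$ with $x\ne x'$, we can find disjoint arcs $A\ni x$ and $B\ni x'$, each containing one of the points $0,1/3,2/3$ whose image differs from $\gamma(x)$. This contradicts \eqref{eq.separation}. So $V_\tau$ and $V^+_\tau$ converge to one side $V$ of a Jordan curve $Z$, and $D_\tau$ converges to the other side $D$. By \eqref{eq.sym}, $J_\tau$ converges to an involution with $J(\gamma(x))=\gamma(\alpha-x)$.

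Since $\LL$ and the $M_k$ are bounded, any fixed arc of $Z_\tau$ has a definite harmonic measure in $V_\tau$ from each point of the geodesic of $X_\tau$ parallel to $Z_\tau$. By the maximum principle the same is true from each point of $\K_\tau$. So $\K_\tau$ stays in a compact subset of $V$.

In Riemann coordinates based at a point $z\in\K_\tau$ and at its image, $g_\tau$ is thus a Blaschke product whose critical values stay in a compact subset of the disk. Its derivative on the circle is then bounded. So $Z_\tau$, which it maps once around the circle, has a definite harmonic measure in $V'_\tau$ from $z$. By Beurling's estimate, the slits stay at a definite distance from $z$. Therefore a subsequence of $g_\tau$ converges, in the sense of Carath\'eodory, to a proper map $g$ of degree $d$ onto $V$.

Postcompose $p_\tau$ with M\"obius maps so that $p_\tau|_{D_\tau}$ converges to a univalent map. As $p_\tau=p_\tau\circ J_\tau\circ g_\tau$ on $V'_\tau$, the limit takes each value in the image of $D$ exactly $d+1$ times. So the degree does not drop, and the rational maps $p_\tau$ converge uniformly. The points $P,R,Q$ converge to the distinct points $\gamma(0),\gamma(1/2),\gamma(\alpha/2)$. We may therefore return to the normalization of $\mathcal P$.

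The complement of $p(Z)$ is the connected set $p(D)$, which contains the values of all the critical points other than $P$ and $R$. So the path $p\circ\gamma$ is locally injective on $(0,1/2)$, and its image contains no Jordan curve. Hence it is injective on $[0,1/2]$. The preimage of the arc $p(Z)$ is then $Z$ together with $d-1$ slits, and the domain of $g$ is $V$ minus these slits.

Finally, the univalent maps $\psi_\tau$ form a normal family. The attracting cycles of $g_\tau$ converge to attracting cycles of $g$, so their immediate basins contain disks of definite size. Thus a limit $\psi$ is not constant on a periodic Fatou component. By the conjugacy equation it is not constant on any component, so it is a conformal embedding. Its image is completely invariant and contains all the critical points, by counting degrees.
\end{proof}

We call such a triple $(F,\gamma,\psi)$ a \textit{limit triple}, and use for it the notation of Section 2, with $\theta=\alpha$, $y=0$ and $n=\infty$. The domains $X_\tau$ converge together with their boundary curves, so the functions $h_\tau$ converge as well. Hence a limit triple satisfies (i) and (ii) for all $k\ge k_0$, with a uniform constant.

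\subsection{The structure of the limits}

We use the following lemma of Yoccoz; see \cite[Section 4 and Appendix B]{dfdm}. Let $A_1,\dots,A_b$ be consecutive intervals with union $T$. Suppose that a $C^3$ diffeomorphism with negative Schwarzian derivative maps $A_m$ onto $A_{m+1}$ for each $m<b$, and that $A_1$ and $A_b$ are at least $\sigma$ times as long as $T$. Then the ratio of the lengths of $A_m$ and $T$ is comparable to $\min\{m,b+1-m\}^{-2}$, with constants depending only on $\sigma$.

\begin{lema}\label{lema.qs}
For every limit triple, $Z$ is a quasicircle. If $\gamma$ and $\gamma^*$ belong to two limit triples with the same $\alpha$, possibly for different polynomials, then $\gamma^*\circ\gamma^{-1}$ is quasisymmetric.
\end{lema}

\begin{proof}
Divide an arc $T_k+j\alpha$, $0\le j<q_{k+1}$, into cells of length $4\ell_{k+1}$, and omit two cells at each end. The remaining cells are free for $4q_{k+1}$ steps, and this iterate maps each of them to the next. In the coordinate $h$, its inverse extends to a holomorphic self-map of the half-plane that is not M\"obius. The inverse therefore has positive Schwarzian derivative, and the iterate has negative Schwarzian derivative. By (i) and (ii), the first and last cells are comparable to the whole arc. Yoccoz's lemma gives, for all $x$ and $k$,
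\begin{equation}\label{eq.yoccoz}
\lambda_{k+1}(x)-\lambda_k(x)=2\log\Bigl(1+\frac1{\ell_{k+1}}\min_{|j|\le q_{k+1}}\|x-j\alpha\|\Bigr)+O(1).
\end{equation}

Let $h$ and $h^*$ be two increasing functions satisfying (i) and \eqref{eq.yoccoz}. We show that $h^*\circ h^{-1}$ is locally quasisymmetric. Put $\kappa_k=\lambda_k-\lambda_k^*$. Then $\kappa_{k+1}-\kappa_k$ is bounded, and $\kappa_k$ has bounded oscillation on intervals of length $4\ell_k$. Also $\lambda_{k+12}\ge\lambda_k+c$ for some $c>0$, by (i).

Let $A_1,A_2$ be short adjacent intervals with $|A_1|=|A_2|=t$, and let $A$ be their union. Let $k$ be the largest index such that $A$ has length at most $4\ell_k$. Every $x\in A$ is within $2\ell_{k+1}$ of a point $x'$ with $B_{k+1}(x')\subset A$. So $|B_{k+1}(x)|\le Ct$. Hence there is $k'\le k+C$ such that every interval $B_{k'}(x)$ meeting $A$ satisfies $|B_{k'}(x)|\le t/10$. The function $\kappa_{k'}$ has bounded oscillation over the centers of these intervals. Tiling the line by such intervals, we conclude that $h^*(A_1)$ and $h^*(A_2)$ have comparable lengths, as required.

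The coordinate $h$ differs from the boundary values of a Riemann map $\varphi$ of $V$ by an analytic diffeomorphism. The function $-h(\alpha-x)$ also satisfies (i) and \eqref{eq.yoccoz}. So $\varphi^{-1}\circ J\circ\varphi$ is quasisymmetric on the circle. This is the welding homeomorphism of $Z$, because $J\circ\varphi$ is a Riemann map of $D$. Thus $Z$ is a quasicircle \cite{lv}. The second assertion now follows from the comparison of $h$ and $h^*$.
\end{proof}

The next lemma is an adaptation of Sullivan's theorem on wandering domains \cite{sullivan}.

\begin{lema}\label{lema.dense}
Every limit triple satisfies (3) of Theorem \ref{main.structure}.
\end{lema}

\begin{proof}
Let $Y$ be the closure of the set in (3), and suppose that $U$ is a component of $V\setminus Y$. All the iterates of $g$ map $U$ into $X$. The covering $g:g^{-1}(X)\to X$ expands the hyperbolic metric of $X$, by a definite factor outside any neighborhood of $Z$. By the Schwarz lemma, the derivatives of $g^m:U\to X$ are locally bounded. So the orbits in $U$ tend to $Z$, and the images of a path $\beta\subset U$ have bounded hyperbolic length and diameters tending to zero.

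Suppose that the ends $z,z'$ of $\beta$ satisfy $g^i(z)=g^j(z')$. If $i\ne j$, then $\dist(g^m(z),g^{m+|i-j|}(z))\to0$. This is impossible, since along an orbit tending to $Z$ the map $g$ is asymptotic to the rotation by $\alpha$. If $i=j$, then for large $m$ the loop $g^m(\beta)$ is contractible in $X$, so $z=z'$. Thus each grand orbit meets $U$ at most once.

Every Beltrami coefficient $\mu$ supported in a closed disk $\Delta\subset U$ therefore spreads, by $g$ and $J$, to an $F$-invariant one. This defines a linear map into the tangent space of $\mathcal P$, whose kernel has finite codimension. For $\mu$ in the kernel, the normalized vector field $v$ with $\bar\partial v=\mu$ is invariant under $F$. It vanishes on the grand orbit of $P$, and hence on $Z$ and its preimages. On $\psi(\mathring K_f)$ it is holomorphic and invariant, and so it vanishes there too: a superattracting cycle admits no nonzero invariant field, and any other attracting cycle attracts an infinite critical orbit, on which $v$ is zero. Thus $v=0$ on $\partial U$. By Rad\'o's theorem, $v=0$ on $U\setminus\Delta$. It follows that $\int_\Delta\mu z^m=0$ for all $m\ge0$. These are infinitely many independent conditions on $\mu$, a contradiction.
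\end{proof}

\subsection{Proof of Theorems \ref{main.limit} and \ref{main.structure}}

\begin{lema}\label{lema.pullback}
Every limit triple $(F,\gamma,\psi)$ has a neighborhood with the following property. For each limit triple $(F^*,\gamma^*,\psi^*)$ in it, there is a quasiconformal map $\Theta$ of the sphere, fixing $0,1,\infty$, that conjugates $J$ to $J^*$ and $\Cov_0^p$ to $\Cov_0^{p^*}$, and satisfies $\Theta\circ\psi=\psi^*$.
\end{lema}

\begin{proof}
Choose a homeomorphism $\overline V\to\overline{V^*}$ close to the identity, equal to $\gamma^*\circ\gamma^{-1}$ on $Z$ and to $\psi^*\circ\psi^{-1}$ on $\K$. By Lemma \ref{lema.qs}, it is isotopic relative to $Z\cup\K$ to a quasiconformal map $\Theta_0$. The map $J^*\circ\Theta_0\circ J$ on $\overline D$ respects the identifications $x\sim-x$. So it descends under $p$ and $p^*$ to a homeomorphism of the sphere. This homeomorphism is quasiconformal, because $p(Z)$ is locally, away from its ends, a conformal image of an arc of $Z$. It matches the critical values, and is isotopic relative to them to a map close to the identity. Hence it lifts under $p$ and $p^*$.

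The restriction $\Theta_1$ of the lift to $\overline V$ has the same dilatation bound as $\Theta_0$, and $g^*\circ\Theta_1=\Theta_0\circ g$. It agrees with $\Theta_0$ on $Z\cup\K$. It is isotopic to $\Theta_0$ relative to this set, since both maps are isotopic to maps close to the identity. Repeating the construction, we obtain uniformly quasiconformal maps $\Theta_m$ with $\Theta_{m+1}=\Theta_m$ on $g^{-m}(Z\cup\K)$. The union of these sets is dense by Lemma \ref{lema.dense}. So the $\Theta_m$ converge to a conjugacy on $\overline V$. Extend it to $D$ using $J$ and $J^*$. The result is quasiconformal, since $Z$ is a quasicircle.
\end{proof}

To conclude, we place the matings with $f$ in an analytic curve. Let $\mathcal B$ be the Banach space of continuous functions on $K_0$ that are holomorphic in its interior. Let $\mathcal S\subset\mathcal P\times\mathcal B$ be the set of solutions $(F,\psi)$ of
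\[ p\circ\psi=p\circ J\circ\psi\circ f . \]
It contains the pairs $(F_\tau,\psi_\tau)$ and their limits. At these points, the derivative of the equation with respect to $\psi$ is the sum of two operators. The first is multiplication by $p'\circ\psi$, which has no zeros on $\partial K_0$. The second is compact, because $f(K_0)$ lies in the interior of $K_0$. So the equation is Fredholm, and near these points $\mathcal S$ is a finite-dimensional analytic set.

\begin{lema}\label{lema.curve}
At each point $(F_\tau,\psi_\tau)$, $\tau\in\HH$, the set $\mathcal S$ has dimension at most one.
\end{lema}

\begin{proof}
Let $(F^*,\psi^*)\in\mathcal S$ be close to $(F_\tau,\psi_\tau)$. The preimage under $p^*$ of the arc $p(Z)$ contains a Jordan curve $Z^*$ close to $Z$, with an induced parametrization. It defines disks and a map $g^*$ as in Section 2. Choose a quasiconformal map from $\overline{V^+}$ to the corresponding disk, close to the identity, that matches the parametrizations of $Z$ and $Z^*$, conjugates $J$ to $J^*$ on the cylinder, and equals $\psi^*\circ\psi_\tau^{-1}$ on $\K$. Pulling it back as in Lemma \ref{lema.pullback} gives a quasiconformal conjugacy between $F_\tau$ and $F^*$ that is conformal on the two copies of $\mathring K_f$. The Julia set of $f$ has zero area, so the Beltrami coefficient of the conjugacy is lifted from $\Sigma$. Hence $(F^*,\psi^*)=(F_{\tau'},\psi_{\tau'})$ for some $\tau'\in\HH$. Thus $\mathcal S$ is locally contained in a holomorphic image of $\HH$.
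\end{proof}

\begin{proof}[Proof of Theorem \ref{main.limit}]
Let $\mathcal I\subset\mathcal S$ be the set of accumulation points of $(F_\tau,\psi_\tau)$ as $\tau\to\alpha$. By Proposition \ref{prop.compact} it is non-empty and compact. It is connected, because $\alpha$ has a basis of connected neighborhoods in $\HH$. Suppose that it is not a point, so that it is uncountable.

By Lemma \ref{lema.curve}, no point $(F_\tau,\psi_\tau)$ lies on a local irreducible component of $\mathcal S$ of dimension at least two. So $\mathcal I$ is locally contained in the union of the one-dimensional components. Hence $\mathcal S$ is a smooth curve at all but finitely many points of $\mathcal I$. Choose a limit triple over each of these smooth points. They form an uncountable subset of a separable metric space, so one of them, $(F,\gamma,\psi)$, is a limit of others. Lemma \ref{lema.pullback} then gives a quasiconformal conjugacy $\Theta$ from $(F,\psi)$ to a different point of $\mathcal S$.

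Let $\mu$ be the Beltrami coefficient of $\Theta$. For $|t|<1/\|\mu\|_\infty$, let $\Theta^t$ be the normalized map integrating $t\mu$. Since $\mu$ is invariant and vanishes on $\psi(\mathring K_f)$, the map
\[ t\longmapsto\bigl(\Theta^t\circ F\circ(\Theta^t)^{-1},\ \Theta^t\circ\psi\bigr) \]
is a holomorphic disk in $\mathcal S$. It takes different values at $t=0$ and $t=1$, so its image contains a neighborhood of $(F,\psi)$ in the smooth curve $\mathcal S$. In particular some $F_\tau$, $\tau\in\HH$, is conjugate to $F$ by a homeomorphism fixing $P=\infty$. But the grand orbit of $P$ under $F$ is dense in $Z$, whereas under $F_\tau$ it is a discrete subset of $\Omega$. This contradiction shows that $\mathcal I$ is a point.

A continuous map on $\HH$ that has a limit at every point of a subset of $\partial\HH$ extends continuously to the union, which proves the last assertion.
\end{proof}

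\begin{proof}[Proof of Theorem \ref{main.structure}]
Apply Proposition \ref{prop.compact} and Lemmas \ref{lema.qs} and \ref{lema.dense} to a limit triple over $F_\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.families}]
We make the choices in the surgery continuously in $\lambda$. Then $(\lambda,\tau)\mapsto F_{\lambda,\tau}$ is analytic on $\Lambda\times\HH$, by the analyticity theorem of \cite{rl}. The estimates of Section 3 depend on the polynomial only through $d$, the number of components of $\K$, and a bound on their hyperbolic diameters in $V$. These can be taken locally uniform in $\lambda$. So the proof of Proposition \ref{prop.compact} shows that $F_{\lambda,\tau}$ stays in a compact subset of $\mathcal P$ for $(\lambda,\tau)$ near any point $(\lambda_0,\alpha)$ with $\alpha$ irrational. By Theorem \ref{main.limit} and Vitali's theorem, $F_{\lambda,\tau}$ converges locally uniformly in $\lambda$ as $\tau\to\alpha$. The limit is therefore analytic in $\lambda$, and the extension is jointly continuous.
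\end{proof}

\end{document}
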